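\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ex}{\mathrm e}
\newcommand{\Ch}{\widehat C}
\newcommand{\est}{\widehat\vartheta}
\newcommand{\ora}{\widehat\vartheta_{oracle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Poiss}{Poiss}

\begin{document}

\title{The price of an unknown intensity in estimating\\ the volume of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume of a convex body in $\R^d$ is estimated from a Poisson sample of expected size $n$ and unknown intensity. We show that the problem is governed by $\tau=d\,n^{-2/(d+1)}$, in all dimensions at once. The estimator of Baldin and Rei\ss{} satisfies an oracle inequality with factor $\ex^{A\tau}$ for every convex body, with a universal constant $A$ and no remainder. The minimax relative mean squared error equals $(\ex^{\kappa\tau}-1)/n$, where $\kappa$ lies between two positive universal constants for all $n\ge2^d$, and $\kappa\to1/2$ whenever $d\to\infty$ and $(\log n)/d\to\infty$. In high dimensions, an estimator can therefore match the oracle uniformly if and only if $\tau\to0$.
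\end{abstract}

\section{Introduction}

Points spread uniformly over an unknown region determine its volume more accurately than its shape. For convex regions, Korostelev and Tsybakov (1993) showed that the volume of the convex hull is a suboptimal estimator, and Gayraud (1997) reached the minimax rate $n^{-(d+3)/(d+1)}$ for the mean squared error by splitting the sample. Baldin and Rei\ss{} (2016) found a much simpler rate-optimal estimator and compared it with an oracle that knows the intensity of the points. Their oracle inequality has a remainder with dimension-dependent constants. They show that its leading factor tends to one for $d\le2$, for smooth bodies of positive curvature and for polytopes. The oracle estimator was extended to general hulls by Last and Molchanov (2022).

Less is known when the dimension grows. Chatterjee, Diaconis and Holmes (2025) give an error bound that is explicit in $d$, but is weighted by the observed proportion of interior points. Eldan (2011) proved that $\exp(d^c)$ points do not suffice to estimate the volume, for some $c>0$.

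Our contribution is a sharp form of the oracle inequality and of the minimax theorem of Baldin and Rei\ss{}, uniform in the dimension. We observe a Poisson point process of intensity $\lambda$ on a convex body $C\subseteq\R^d$, $d\ge2$. It has $N$ points and convex hull $\Ch$, with $N_\circ$ points in the interior of $\Ch$ and $N_\partial=N-N_\circ$ on its boundary. The estimator and the oracle are
\[
\est=\frac{N+1}{N_\circ+1}\,|\Ch|,\qquad \ora=|\Ch|+\frac{N_\partial}{\lambda}.
\]
The relative risk of an estimator $T$ and the minimax risk for unknown intensity are
\[
r(T)=\E\Big[\Big(\frac{T}{|C|}-1\Big)^2\Big],\qquad
R(n,d)=\inf_T\ \sup_{(C,\lambda):\ \lambda|C|\ge n}r(T).
\]
Throughout, $c$ and $A$ are positive universal constants which may change from line to line, and
\[
h=n^{-2/(d+1)},\qquad \tau=dh .
\]

Section~\ref{sec:ppp} collects the tools on point processes, and Section~\ref{sec:oracle} bounds the volume missed by the hull. In Section~\ref{sec:unknown} we prove that for every convex body and $n=\lambda|C|\ge1$
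\[
r(\est)\le \exp\Big\{\Big(\frac12+A\,\frac{\log d}{d}+Ah\Big)\tau\Big\}\;r(\ora).
\]
For fixed $d$ the factor tends to one, uniformly over all convex bodies.

The main result is Theorem~\ref{thm:minimax} in Section~\ref{sec:minimax}. For all $d\ge2$ and $n\ge4$ it determines $\log(1+nR(n,d))$ up to universal factors, and it gives
\[
R(n,d)=\frac{\ex^{\kappa\tau}-1}{n}\qquad\text{with}\qquad
\Big|\kappa-\frac12\Big|\le A\Big(\frac{\log d}{d}+h^{1/5}\Big).
\]
Hence the constant $1/2$ in the oracle inequality cannot be lowered by any estimator. If $d\to\infty$ and $\tau=o(d^{1/6})$, then $\est$ is asymptotically minimax, including the constant.

For the lower bound we delete random pieces from a ball and compensate by raising the intensity, an idea due to Eldan (2011). His argument makes the sample look like independent points, and it is limited to subexponential sample sizes. We instead hide small deletions inside larger ones that are made under every hypothesis, and we bound the Fisher information in a model of Widom and Rowlinson (1970) type. Two lemmas are proved in the Appendix.

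\section{Digression on Poisson processes with exclusion}\label{sec:ppp}

For a function $F$ of finite point configurations put $\nabla_xF(\xi)=F(\xi\cup\{x\})-F(\xi)$. If $\nabla F$ is bounded and $\xi$ is a Poisson process of intensity $\lambda$ on $C$, the Poincar\'e inequality and the Mecke equation give
\begin{equation}\label{eq:tools}
\Var(F)\le\lambda\,\E\int_C(\nabla_xF)^2\,dx,\qquad
\Cov(N,F)=\lambda\,\E\int_C\nabla_xF\,dx,
\end{equation}
see Last and Penrose (2017).

Let $B$ be the unit ball. Whenever we work inside $B$, volume is normalised by $|B|=1$, which does not affect relative risks. A \emph{cut} is a set $B\setminus K$ with $K$ closed and convex. Let $\Lambda$ be a finite measure on a measurably parametrised family of cuts, and write $\Lambda[\xi]$ for the measure of the cuts that contain a point of $\xi$.

Take a Poisson process $\Xi$ of cuts with intensity measure $\Lambda$ and an independent Poisson process $\xi$ on $B$ with intensity $\lambda$. Condition on the event that no point of $\xi$ lies in a cut of $\Xi$. We call the result the \emph{exclusion model} with parameters $(\Lambda,\lambda)$. The void probabilities of Poisson processes show the following.
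\begin{itemize}
\item Given $\Xi$, the process $\xi$ is Poisson with intensity $\lambda$ on the convex set $C=B\setminus\bigcup_{U\in\Xi}U$. So the model defines a prior for our estimation problem.
\item Given $\xi$, the process $\Xi$ is Poisson, with $\Lambda$ restricted to the cuts that miss $\xi$.
\item The law of $\xi$ has a density proportional to $\lambda^N\ex^{-\Lambda[\xi]}$ with respect to the Poisson process of unit intensity on $B$.
\end{itemize}

\begin{lemma}\label{lem:gap}
Suppose that all cuts have volume at most $v$, that $\Lambda[\{x\}]\le\rho$ for all $x\in B$, and that $\gamma=\rho\lambda v<1$. Then every $F=F(\xi)$ with bounded $\nabla F$ satisfies
\[
\Var\big(\E[F\,|\,\Xi]\big)\le\gamma\Var(F),\qquad
\Var(F)\le\frac{\lambda}{1-\gamma}\,\E\int_B(\nabla_xF)^2\,dx .
\]
\end{lemma}

\section{Oracle case: the intensity is known}\label{sec:oracle}

In this section and the next, $n=\lambda|C|\ge1$ and
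\[
\lambda_\circ=\lambda|\Ch|,\qquad D=n-\lambda_\circ,\qquad M=\E[D].
\]
We use Theorems 3.1 and 3.2 of Baldin and Rei\ss{} (2016). They state that $N_\partial$ is almost surely a function of $\Ch$, that $N_\circ\sim\Poiss(\lambda_\circ)$ given $\Ch$, and that $\ora$ is unbiased with variance $\E[|C\setminus\Ch|]/\lambda$. In our notation,
\begin{equation}\label{eq:BR}
\E[N_\partial]=M,\qquad \E[(N_\partial-D)^2]=M,\qquad r(\ora)=M/n^2 .
\end{equation}
In particular $M\ge\P(N\ge1)\ge1/2$.

Bonnet, Kabluchko and Turchi (2021) showed that the expected fraction of a ball covered by the hull tends to $\ex^{-\tau/2}$ as $d\to\infty$ with $\tau$ fixed. We need non-asymptotic bounds with the same constant.

\begin{proposition}\label{prop:hull}
There is a universal $h_0>0$ with the following property. If $h\le h_0$, there is a number $\chi=\chi(n,d)\le d$ with
\[
\frac\tau2\le\chi\le\Big(\frac12+A\,\frac{\log d}{d}+Ah\Big)\tau
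\]
such that, for every convex body and $\bar D=n(1-\ex^{-\chi})$,
\begin{gather}
M\le\bar D,\qquad \E[(D-\bar D)_+^2]\le n\tau\ex^{-10d},\label{eq:hull1}\\
\P\big(\lambda_\circ<(1-1/d)^2n\ex^{-\chi}\big)\le d\,n^{-20}.\label{eq:hull2}
\end{gather}
In particular, $r(\ora)\le(1-\ex^{-\chi})/n$.
\end{proposition}

\begin{proof}
For any fixed number of uniform points, the ratio $|\Ch|/|C|$ is stochastically smallest when $C$ is a ball; see Hartzoulaki and Paouris (2003), and Paouris and Pivovarov (2017). Conditioning on $N$ carries this over to the Poisson model. All three bounds concern increasing functions of $D$, so we may take $C=B$. We use that the ratio of the Lebesgue volumes of the unit balls in $\R^{d-1}$ and $\R^d$ lies in $[1/2,d/2]$.

For $x\in B\setminus\{0\}$ put $s=s(x)=1-|x|^2$ and $y=ns^{(d+1)/2}$. The ball contains the double cone centred at $x$ whose base is orthogonal to $x$ with radius $\sqrt s$, and whose two halves have height $1-|x|\ge s/2$. Each half contains on average $q\ge y/(4d)$ points. Let $\mathcal E_x$ be the event that $x$ is outside the hull of the points in the double cone.

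As in B\'ar\'any and Larman (1988), we apply the formula of Wendel (1962). Given $k\ge1$ points in the double cone, $\mathcal E_x$ has probability $\P(\mathrm{Bin}(k-1,\frac12)\le d-1)\le\P(\mathrm{Bin}(k,\frac12)\le d)$. Hence
\begin{equation}\label{eq:wendel}
\P(\mathcal E_x)\le\P(\Poiss(q)\le d)\le2^d\ex^{-q/2}\le2^d\ex^{-y/(8d)} .
\end{equation}
Put $y_0=A_0d^3$ with a large universal $A_0$, and $s_0=hy_0^{2/(d+1)}$. Then $h\le s_0\le(1+A\frac{\log d}{d})h$, and $s_0\le1/2$ if $h_0$ is small. Define
\[
\chi=\frac d2(s_0+s_0^2)+h,\qquad D'=n\int_{s(x)\ge s_0}\mathbf 1_{\mathcal E_x}\,dx .
\]
This $\chi$ has the stated bounds, and $D\le n(1-(1-s_0)^{d/2})+D'$.

Let $s(x')\le s(x)=s$. The events $\mathcal E_x$ and $\mathcal E_{x'}$ are independent unless $|x-x'|\le2\sqrt s$, which forces $\langle x,x'\rangle\ge1-3s$. For $s\le1/3$ such $x'$ lie in a cap of height $3s$. For every $s$ they therefore fill a volume of at most $d(6s)^{(d+1)/2}\le d4^dy/n$. Moreover, the distribution of $s(x)$ has density at most $d/2$, and $ds\le h\,dy$ for $y\ge1$. By \eqref{eq:wendel},
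\[
\E[D']+\Var(D')\le n\tau\int_{y_0}^\infty(1+d4^dy)\,2^d\ex^{-y/(8d)}\,dy\le n\tau\ex^{-10d}.
\]
Also $(1-s_0)^{d/2}\ge\ex^{-\chi+h}\ge\ex^{-\chi}+h\ex^{-d}\ge\ex^{-\chi}+\tau\ex^{-10d}$. Thus $D\le\bar D+D'-\E[D']$, which proves \eqref{eq:hull1}.

Finally, let $s_1=\max\{s_0,d^{-2}\}$ and $y_1=ns_1^{(d+1)/2}$. Then $y_1\ge A_0d^3$ and $n\le y_1d^{d+1}$, so $y_1/(8d)\ge d+20\log n$ for large $A_0$. By \eqref{eq:wendel}, each point of the ball $\{s(x)\ge s_1\}$ is missed by $\Ch$ with probability at most $n^{-20}$. By Markov's inequality, more than a fraction $1/d$ of this ball is missed with probability at most $dn^{-20}$. Its volume is $(1-s_1)^{d/2}\ge(1-1/d)\ex^{-\chi}$, and \eqref{eq:hull2} follows.
\end{proof}

\section{Unknown intensity: a sharp oracle inequality}\label{sec:unknown}

\begin{theorem}\label{thm:oracle}
There is a universal $A$ such that for all $d\ge2$, all convex bodies $C\subseteq\R^d$ and all $n=\lambda|C|\ge1$, with $\kappa_+=\frac12+A(\frac{\log d}{d}+h)$,
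\[
r(\est)\le\ex^{\kappa_+\tau}\,r(\ora),\qquad r(\est)\le\frac{\ex^{\kappa_+\tau}-1}{n}.
\]
\end{theorem}

\begin{proof}
With $Z=\lambda_\circ/(N_\circ+1)-1$ we have $\lambda\est-n=(N_\partial-D)+N_\partial Z$ and $\E[Z\,|\,\Ch]=-\ex^{-\lambda_\circ}$. For integers $k\ge0$,
\[
\frac1{(k+1)^2}\le\frac{k!}{(k+2)!}+\frac{k!}{(k+3)!}+\frac{8\,k!}{(k+4)!},
\]
and $\E[N_\circ!/(N_\circ+j)!\,|\,\Ch]\le\lambda_\circ^{-j}$. Together with $|Z|\le1$ for $\lambda_\circ\le2$, this gives
\[
\zeta:=\E[Z^2\,|\,\Ch]\le\min\{3,\ \lambda_\circ^{-1}+10\lambda_\circ^{-2}\}.
\]
Expanding the square and using \eqref{eq:BR}, we obtain
\begin{equation}\label{eq:expand}
n^2r(\est)\le M+2n\,\E[N\ex^{-\lambda_\circ}]+\E[N_\partial^2\zeta].
\end{equation}

Fix $h_0$ small enough for Proposition~\ref{prop:hull} and for the steps below. Suppose first that $h>h_0$. The right-hand side of \eqref{eq:expand} is at most $M+8n^2\le17n^2M$. Since $\log n\le Ad$, we have $1+17n^2\le\ex^{\kappa_+\tau}$ once the constant in $\kappa_+$ is large. Both claims follow, as $M\le n$.

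Now let $h\le h_0$. Then $\bar D\ge nh/2\ge n^{1/3}/2\ge d^2$. Distinguishing whether $D\le(1+1/d)\bar D$ or not gives
\[
D^2\le(1+1/d)\bar DD+(d+1)^2(D-\bar D)_+^2 .
\]
By \eqref{eq:hull1}, $n\tau\le2d\bar D$ and $M\ge1/2$, we get $\E[D^2]\le(1+A/d)\bar DM$. The triangle inequality and \eqref{eq:BR} then yield
\[
\E[N_\partial^2]\le\big(\E[D^2]^{1/2}+M^{1/2}\big)^2\le(1+A/d)\bar DM .
\]
Consider the event $\mathcal G=\{\lambda_\circ\ge(1-1/d)^2n\ex^{-\chi}\}$. On $\mathcal G$ we have $\lambda_\circ\ge\sqrt n\ge d$, and so $\zeta\le(1+A/d)\ex^\chi/n$. Hence
\[
\E[N_\partial^2\zeta\mathbf 1_{\mathcal G}]\le(1+A/d)(\ex^\chi-1)M .
\]
By \eqref{eq:hull2} and the Cauchy--Schwarz inequality,
\[
2n\,\E[N\ex^{-\lambda_\circ}]+\E[N_\partial^2\zeta\mathbf 1_{\mathcal G^c}]
\le2n^2\ex^{-\sqrt n}+An^2(dn^{-20})^{1/2}\le An^{-7}.
\]
This is at most $(A/d)(\ex^\chi-1)M$, because $\chi\ge1/n$. Altogether,
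\[
n^2r(\est)\le M\big(1+(1+A/d)(\ex^\chi-1)\big).
\]
The first claim follows from $t(\ex^\chi-1)\le\ex^{t\chi}-1$ for $t\ge1$. Inserting $M\le n(1-\ex^{-\chi})$ gives $nr(\est)\le(1+A/d)(\ex^\chi-1)$, and the second claim follows in the same way.
\end{proof}

\begin{remark}
Baldin and Rei\ss{} propose to obtain exactness for all convex bodies from a conjectured variance bound for the missing volume of each body. The proof above needs a variance bound only for the ball. For a fixed polytope, their bound on the second-order term is smaller than the uniform one given here.
\end{remark}

\section{Unknown intensity: the minimax risk}\label{sec:minimax}

\begin{theorem}\label{thm:minimax}
There are universal constants $c,A>0$ such that for all $d\ge2$ and $n\ge4$
\begin{gather}
c\min\{\tau,\log n\}\le\log\big(1+nR(n,d)\big)\le A\min\{\tau,\log n\},\label{eq:order}\\
\Big|\frac{\log(1+nR(n,d))}{\tau}-\frac12\Big|\le A\Big(\frac{\log d}{d}+h^{1/5}\Big).\label{eq:sharp}
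\end{gather}
\end{theorem}

For $n\ge2^d$ the minima in \eqref{eq:order} are of order $\tau$. In particular, $R(n,d)$ lies between two universal multiples of $d\,n^{-(d+3)/(d+1)}$ for all $n\ge\max\{4,d^{(d+1)/2}\}$.

The idea of the lower bound is as follows. Suppose we could remove tiny sets $L_a$, scattered evenly over an outer shell of $B$, and raise $\lambda$ to compensate. Then only the points in the inner ball would reveal the change. Convexity does not allow us to remove $L_a$ alone. It does allow us to remove $L_a$ together with a larger cut $U_a$. We therefore remove the cuts $U_a$ under every hypothesis, and vary only the proportion of them that carry their $L_a$.

The construction depends on three angles $\alpha>0$ and $0<\varphi\le\psi$. We set
\[
\omega=\alpha+2\varphi+\psi,\qquad \beta=(\cos\psi)^d,\qquad
Q=(\psi/\varphi)^2(\omega/\alpha)^{d-1},
\]
and always assume $\omega\le1$. Note that $\ex^{-d\psi^2}\le\beta\le\ex^{-d\psi^2/2}$.

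\begin{lemma}\label{lem:cuts}
There are a finite measure space $(\mathcal A,\mu)$, cuts $U_a\subseteq U_a'$ for $a\in\mathcal A$, a centred ball $B_0$ with $|B_0|\ge\beta^2$, and numbers $v\le d\omega^{d+1}$ and $m\le4Q$ with the following properties, where $L_a=U_a'\setminus U_a$.
\begin{enumerate}
\item Each $U_a'$ is disjoint from $B_0$, and $|U_a'|\le v$.
\item We have $\mu\{a:x\in U_a'\}\le m$ for all $x\in B$, as well as $\mu(\mathcal A)v\le m$ and $m|L_a|\le d\omega^{d+1}/\beta$.
\item The function $g(x)=\mu\{a:x\in L_a\}$ is at most one, and equals one for $\cos\psi\le|x|\le1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:lower}
There is a universal $\rho_0>0$ such that, if $0<\rho\le\rho_0$ and
\begin{equation}\label{eq:cond}
nd\omega^{d+1}\le\rho^2\beta^3,\qquad n\beta^2\psi^2\ge\rho^{-3}Q^2,
\end{equation}
then $nR(n,d)\ge(1-A\rho)(\beta^{-1}-1)$.
\end{proposition}

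\begin{proof}
Put $p=\int_Bg$. By Lemma~\ref{lem:cuts},
\begin{equation}\label{eq:p}
p\ge1-\beta\ge\psi^2/3,\qquad 1-p\ge\beta^2,\qquad |B\setminus B_0|\le1-\beta^2\le2p .
\end{equation}

\emph{The model.} Let $\Delta=\rho/(4Q)\le\rho$. For $s\in[0,\Delta]$ consider the exclusion model in which the cuts $U_a$ have intensity measure $(\Delta-s)\mu$, the cuts $U_a'$ have intensity measure $s\mu$, and the points have intensity
\[
\lambda_s=\frac{n\,\ex^{ps}}{1-4\rho}\le(1+A\rho)n\le2n .
\]
The cuts containing a given point have measure at most $\Delta m\le\rho$. So $\P_s(x\notin C)\le\rho$ for each $x\in B$, and Lemma~\ref{lem:gap} applies with $\gamma\le2\rho^3$. The laws of the observation $\xi$ form an exponential family, with densities proportional to $\ex^{sS}$ relative to the law at $s=0$. Here
\[
S=pN-G,\qquad G(\xi)=\mu\{a:\ \xi\cap U_a=\emptyset,\ \xi\cap L_a\ne\emptyset\}.
\]

\emph{The Fisher information.} Adding a point $x$ gives $\nabla_xS=p-g(x)+W_x$, where $W_x=W_x'+W_x''$ and
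\begin{align*}
W_x'&=\mu\{a:\ x\in L_a,\ \xi\cap U_a'\ne\emptyset\},\\
W_x''&=\mu\{a:\ x\in U_a,\ \xi\cap U_a=\emptyset,\ \xi\cap L_a\ne\emptyset\}.
\end{align*}
Both terms are bounded, and they vanish for $x\in B_0$. Let $\eta=2\rho^2\beta^2$. Given $\Xi$, the process $\xi$ is Poisson with intensity at most $2n$. Thus $0\le W_x'\le1$ and $\E_s[W_x']\le2nv\le\eta$. Next,
\[
W_x''\le\sum_{y\in\xi}k(y),\qquad k(y)=\mu\{a:\ x\in U_a,\ y\in L_a\}\le1,
\]
and $2n\int_Bk\le2nm\sup_a|L_a|\le\eta$ by \eqref{eq:cond}. The first two moments of $W_x''$ are therefore at most $\eta$ and $\eta+\eta^2$. With \eqref{eq:p} we find
\begin{equation}\label{eq:W}
\E_s\int_BW_x\,dx\le4\eta p,\qquad
\E_s\int_BW_x^2\,dx\le12\eta p\le24\rho^2p(1-p).
\end{equation}
Since $0\le g\le1$, we have $\int_B(p-g)^2\le p(1-p)$. Lemma~\ref{lem:gap} and the triangle inequality bound the Fisher information by
\begin{equation}\label{eq:fisher}
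I(s)=\Var_s(S)\le(1+A\rho)\,np(1-p).
\end{equation}

\emph{The volume.} Apply Lemma~\ref{lem:gap} to the number of points outside $B_0$, whose conditional mean is $\lambda_s(|C|-|B_0|)$. This gives
\begin{equation}\label{eq:volvar}
\Var_s(|C|)\le A\rho^3p/n .
\end{equation}
Let $V(s)=\E_s[|C|]$. Differentiating $\E_s[N]=\lambda_sV(s)$ in the exponential family yields $\Cov_s(N,S)=\lambda_s(pV+V')$. On the other hand, conditioning on $\Xi$ and using \eqref{eq:tools},
\[
\Cov_s(N,S)=\lambda_s\,\E_s\int_C\nabla_xS\,dx+\lambda_s\Cov_s(|C|,S).
\]
We compare the two expressions and insert \eqref{eq:W}, \eqref{eq:fisher} and \eqref{eq:volvar}:
\begin{equation}\label{eq:slope}
-V'(s)=\E_s\int_Cg(x)\,dx-\E_s\int_CW_x\,dx-\Cov_s(|C|,S)\ge(1-A\rho)p .
\end{equation}

\emph{The Bayes risk.} Draw $s$ with density $(2/\Delta)\sin^2(\pi s/\Delta)$. By \eqref{eq:cond} and \eqref{eq:p}, the Fisher information of this density is $J=4\pi^2/\Delta^2\le A\rho\,np(1-p)$. Let $T$ be an estimator and $\bar T$ its projection onto $[0,1]$. The van Trees inequality (Gill and Levit, 1995), with \eqref{eq:fisher} and \eqref{eq:slope}, gives
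\[
\E[(\bar T-V(s))^2]\ge\frac{\E[V'(s)]^2}{\E[I(s)]+J}\ge(1-A\rho)\frac{p}{n(1-p)} .
\]
By \eqref{eq:volvar} and the triangle inequality, $\E[(\bar T-|C|)^2]$ obeys the same bound with a larger $A$.

It remains to discard the event $\lambda_s|C|<n$. On this event $|C|<1-4\rho$, so there are more than $4\rho/v$ cuts. The number of cuts is stochastically dominated by a Poisson variable with mean $\rho/v$, because $\Delta\mu(\mathcal A)\le\rho/v$. By Chernoff's bound the event has probability at most
\[
\ex^{-\rho/v}\le\ex^{-n/\rho}\le2\rho^2/n^2\le2\rho^2p/n,
\]
where we used $nv\le\rho^2$ and $np\ge1$. Finally, $|\bar T-|C||\le\min\{1,|T/|C|-1|\}$ since $|C|\le1$. We conclude that
\[
\sup_{\lambda|C|\ge n}r(T)\ge(1-A\rho)\frac{p}{n(1-p)}\ge(1-A\rho)\frac{\beta^{-1}-1}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:oracle}, since $\kappa_+\tau$ decreases in $n$, and from $R\le1$, which is the risk of $T=0$. For the lower bounds we use $t(\ex^x-1)\ge\ex^{tx}-1$ for $0\le t\le1$.

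\emph{The lower bound in \eqref{eq:sharp}.} Let $\delta=6(\log d)/d+8h^{1/5}$. We may assume that $\delta$ is below a small universal constant, since otherwise the bound is trivial for large $A$. Then $d$ is large and $h$ is small. Choose
\[
\rho=1/d,\qquad \alpha=\varphi=\delta\psi,\qquad \omega^2=(1+3\delta)^2\psi^2=(1-\delta)h .
\]
Then $(1-7\delta)h\le\psi^2\le h$, so $\beta\ge\ex^{-\tau}$. The first condition in \eqref{eq:cond} holds because
\[
nd\omega^{d+1}\le d\,\ex^{-\delta d/2}\le d^{-2}\ex^{-3\tau}.
\]
Moreover, $Q\le(2/\delta)^{d+1}\le(4h^{1/5})^{-(d+1)}$. For $d\ge9$ and $h\le1/2$ this gives the second condition:
\[
\rho^{-3}Q^2\le d^3\,16^{-(d+1)}h^{-2(d+1)/5}\le\tfrac15\ex^{-2\tau}h^{-(d-1)/2}\le n\beta^2\psi^2 .
\]
Proposition~\ref{prop:lower} yields $nR\ge(1-A/d)(\ex^{(1-7\delta)\tau/2}-1)\ge\ex^{(1/2-A\delta)\tau}-1$.

\emph{The lower bound in \eqref{eq:order}.} Suppose first that $n\ge2^d$. Fix a universal $\rho$ for which the factor $1-A\rho$ in Proposition~\ref{prop:lower} is at least $1/2$. Choose $\varphi=\psi=\alpha/100$ and $\omega^2=bh$, with a small universal $b$. Then $\beta\ge\ex^{-d/10^4}$ and $nd\omega^{d+1}=db^{(d+1)/2}$, so the first condition in \eqref{eq:cond} holds for all $d\ge2$. Also
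\[
Q^2\beta^{-2}\le1.03^{2d}\,\ex^{2d/10^4}\le2^{d/10}\le n^{1/10},\qquad n\psi^2\ge c\,n^{1/3}.
\]
So the second condition holds once $n$ is at least a universal $n_0$. In that case $nR\ge\frac12(\ex^{d\psi^2/2}-1)\ge\ex^{c\tau}-1$. If $2^d\le n<n_0$, then $d$ and $\tau$ are bounded and $R(n,d)\ge R(n_0,d)\ge c$, which gives the same conclusion.

If $4\le n<2^d$, put $d'=\lfloor\log_2n\rfloor$. Considering the bodies $C'\times[0,1]^{d-d'}$ shows that $R(n,d)\ge R(n,d')$, since the last coordinates are then independent noise. The previous case applies in dimension $d'$, and $d'n^{-2/(d'+1)}\ge d'/4\ge c\log n$.
\end{proof}

The smallest factor that any estimator can achieve in an oracle inequality is
\[
\Pi(n,d)=\inf_T\ \sup_{\lambda|C|\ge n}\frac{r(T)}{r(\ora)} .
\]

\begin{corollary}\label{cor}
Let $d\to\infty$ and $n=n(d)\ge4$.
\begin{enumerate}
\item If $\tau=o(d^{1/6})$, then $R(n,d)$ and $\sup_{\lambda|C|\ge n}r(\est)$ are both equal to $(1+o(1))(\ex^{\tau/2}-1)/n$.
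\item If $(\log n)/d\to\infty$, then $\log\Pi(n,d)=\tau/2+o(1+\tau)$.
\item $\Pi(n,d)\to1$ holds if and only if $\tau\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\varepsilon=A((\log d)/d+h^{1/5})$ with $A$ large. In the first case $\varepsilon(1+\tau)\to0$, and Theorems~\ref{thm:oracle} and~\ref{thm:minimax} give the claim.

In the second case $\varepsilon\to0$. Theorem~\ref{thm:oracle} gives $\Pi\le\ex^{(1/2+\varepsilon)\tau}$. Proposition~\ref{prop:hull}, the bound \eqref{eq:sharp} and the concavity of $1-\ex^{-x}$ give
\[
\Pi\ge\frac{R(n,d)}{\sup_{\lambda|C|\ge n}r(\ora)}
\ge\frac{\ex^{(1/2-\varepsilon)\tau}-1}{1-\ex^{-(1/2+\varepsilon)\tau}}
\ge\frac{1-2\varepsilon}{1+2\varepsilon}\,\ex^{(1/2-\varepsilon)\tau}.
\]

If $\tau\to0$, the second statement shows $\Pi\to1$. Otherwise $\tau\ge\tau_0>0$ along a subsequence. Since $\Pi$ is non-increasing in $n$, we may increase $n$ until $\tau=\tau_0$. Hence $\liminf\Pi\ge\ex^{\tau_0/2}$ along this subsequence.
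\end{proof}

\begin{remark}
When $\log n=O(d)$, Theorem~\ref{thm:minimax} determines $\log(1+nR)$ only up to constant factors. In particular, it does not locate the sample size at which consistent estimation becomes possible, and we do not claim that $\est$ is optimal in that range. For fixed $d$ and $n\to\infty$, it determines the minimax constant only up to a factor $1+O((\log d)/d)$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:gap}}

We use the standard fact that contraction of Lipschitz constants implies a spectral gap for a reversible Markov chain; see for instance Ollivier (2009). The operator $PF=\E[\,\E[F\,|\,\Xi]\,|\,\xi]$ is self-adjoint and positive semidefinite on the square-integrable functions of $\xi$. The conditional laws in Section~\ref{sec:ppp} define $PF$ for every finite configuration.

Suppose that $|\nabla F|\le\ell$. Adding a cut to $\Xi$ removes on average at most $\lambda v$ points from the conditional point process. It thus changes $\E[F\,|\,\Xi]$ by at most $\ell\lambda v$. Adding a point to $\xi$ removes on average at most $\rho$ cuts from the conditional cut process. Hence $|\nabla PF|\le\gamma\ell$. Iterating gives $|P^jF(\xi)-P^jF(\emptyset)|\le\gamma^j\ell N$, and so
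\[
\Var(P^jF)\le\gamma^{2j}\ell^2\,\E[N^2]\qquad\text{for all }j\ge1 .
\]
Therefore the spectral measure of $F_0=F-\E[F]$ is supported in $[0,\gamma]$, and
\[
\Var(\E[F\,|\,\Xi])=\E[F_0\,PF_0]\le\gamma\Var(F).
\]
The law of total variance now gives $(1-\gamma)\Var(F)\le\E[\Var(F\,|\,\Xi)]$, and \eqref{eq:tools} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:cuts}}

Let $\sigma$ be the uniform probability on the unit sphere. Let $\Omega_u(\theta)$ be the set of unit vectors within angle $\theta$ of the unit vector $u$, and put
\[
\Psi(\theta)=\sigma(\Omega_u(\theta))=\int_0^\theta\sin^{d-2}t\,dt\Big/\int_0^\pi\sin^{d-2}t\,dt .
\]
The denominator is at least $2/(d-1)$, and $(\sin t)/t$ decreases on $(0,\pi]$. Hence
\begin{equation}\label{eq:Psi}
\Psi(\omega)\le\omega^{d-1},\qquad \Psi(\omega)/\Psi(\alpha)\le(\omega/\alpha)^{d-1}.
\end{equation}
Define the closed convex sets
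\begin{align*}
K_u&=\{y\in\R^d:\ \langle y,u'\rangle\le1\text{ for all }u'\in\Omega_u(\alpha+\varphi)\},\\
K_u'&=\{y\in K_u:\ \langle y,u'\rangle\le\cos\varphi\text{ for all }u'\in\Omega_u(\alpha)\},
\end{align*}
and let $H_u=K_u\setminus K_u'$. We claim that
\begin{equation}\label{eq:H}
\{tu':\ \cos\varphi<t\le1,\ u'\in\Omega_u(\alpha)\}\subseteq H_u\subseteq\{y:\ \cos\varphi<|y|\le1\}.
\end{equation}
Only the bound $|y|\le1$ needs an argument. Let $y\in H_u$, choose $u'\in\Omega_u(\alpha)$ with $\langle y,u'\rangle>\cos\varphi$, and let $\theta<\pi/2$ be the angle between $y$ and $u'$. Suppose that $\theta>\varphi$. Turning $u'$ towards $y$ by the angle $\varphi$ and using $y\in K_u$ gives $|y|\cos(\theta-\varphi)\le1$. Then
\[
\cos\theta>\frac{\cos\varphi}{|y|}\ge\cos\varphi\cos(\theta-\varphi)>\cos\theta,
\]
which is impossible. So $\theta\le\varphi$ and $y/|y|\in\Omega_u(\alpha+\varphi)$, whence $|y|\le1$.

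Let $\mathcal A$ consist of the pairs $a=(t,u)$ with $\cos\psi\le t\le1/\cos\varphi$, and set
\[
U_a=B\setminus tK_u,\qquad U_a'=B\setminus tK_u',\qquad \mu(da)=c_0\,\frac{dt}{t}\,\sigma(du),
\]
where
\[
c_0^{-1}=\int_0^\infty\sigma\{u':\ tu'\in H_u\}\,\frac{dt}{t}.
\]
This number does not depend on $u$. By \eqref{eq:H} and polar coordinates,
\begin{equation}\label{eq:c0}
c_0^{-1}\ge\Psi(\alpha)\log(1/\cos\varphi)\ge\Psi(\alpha)\varphi^2/2,\qquad c_0|H_u|\le d .
\end{equation}
We have $L_a=B\cap tH_u$. If $t$ ranged over all of $(0,\infty)$, then $g(x)$ would equal one for every $x\ne0$, by rotation and scaling. By \eqref{eq:H}, only $|x|\le t<|x|/\cos\varphi$ contribute. This proves the third property.

Put $z=\cos\varphi\cos\psi$, $\ell=\log(1/z)$ and $B_0=zB$. Then $|B_0|\ge\beta^2$, $\mu(\mathcal A)=c_0\ell$, and $\ell\le\varphi^2+\psi^2\le\min\{2\psi^2,\omega^2\}$. If $x\in U_a'$, then $\langle x,u'\rangle>z\ge\cos(\varphi+\psi)$ for some $u'\in\Omega_u(\alpha+\varphi)$. Since $|x|\le1$, it follows that $|x|>z$ and $x/|x|\in\Omega_u(\omega)$. We may therefore take
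\[
v=(1-z^d)\Psi(\omega)\le d\ell\Psi(\omega),\qquad m=c_0\ell\Psi(\omega).
\]
By \eqref{eq:Psi} and \eqref{eq:c0}, $v\le d\omega^{d+1}$ and $m\le4Q$. Clearly $\mu(\mathcal A)v\le m$. Finally, $|L_a|\le t^d|H_u|\le d/(c_0\beta)$, so that $m|L_a|\le d\omega^{d+1}/\beta$.\qed

\end{document}
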